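# Earth-bound Milli-charge Relics in a Mixed Atmosphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milli-charged particles (mCPs) from the galactic halo can thermalize in the atmosphere and accumulate on Earth. Existing calculations of their density treat the air as a medium at rest. We show that this can underestimate the density by orders of magnitude, because atmospheric mixing carries mCPs downward and compresses them together with the air. We solve the transport equation for an arbitrary mixing profile and derive a closed-form lower bound on the surface density, including the reflection of incoming particles. For masses of 0.5–2 GeV, charges of $(1\text{–}3)\times10^{-3}e$ and a standard mixing profile, the density is at least $10^{10}$–$10^{11}$ times the galactic one. The contribution from slow diffusion is $10^2$–$10^3$ times larger than in still air, and thermal evaporation is suppressed by $3\times10^3$–$10^4$. Searches for thermalized mCPs gain correspondingly in sensitivity to the galactic abundance.

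## I. Introduction

Particles with a small electric charge $\epsilon e$ appear naturally when a dark photon mixes with the ordinary one [1]. If they form a fraction $f_Q$ of the dark matter, they may lose their energy in the atmosphere and arrive at the ground far below the thresholds of conventional detectors. The same slow-down makes them abundant near the Earth.

Neufeld, Farrar and McKee [2] computed the terrestrial density of strongly interacting dark matter. Pospelov and Ramani [3] treated mCPs and found enhancements of $10^{14}$ for masses $m_Q$ above the evaporation threshold. They left the evaporating regime open, and named macroscopic mass transport as one of its complications.

The most complete later calculation is that of Berlin, Liu, Pospelov and Ramani [4]; see also Refs. [5, 6]. It showed that light mCPs build up while they diffuse out of the atmosphere. The resulting enhancement reaches about $10^8$ for $m_Q\ll1$ GeV, in the absence of electrical trapping [4, 7]. Ion traps [8] and Cavendish experiments [9] now probe densities as low as $0.1$–$1\,{\rm cm}^{-3}$, so the enhancement directly sets their reach in $f_Q$.

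To our knowledge, all of these density calculations move the particles through static air. The real atmosphere is stirred up to about 100 km, and a slowly diffusing trace gas tends to a constant *fraction* of the air. An mCP population deposited at 65 km is then about $10^4$ times denser at the ground than where it stopped. The mechanism is familiar in aeronomy, where it underlies Hunten's diffusion limit on hydrogen escape [10, 11]. We take the mechanism and the transport equation from that literature, and obtain the following results for mCPs:

- The surface density for any mixing profile and any distribution of stopping points, Eq. (4). It reduces to the diffusion result of Ref. [4] when the air is still.
- The factors by which mixing raises the density and suppresses evaporation, Eq. (6).
- A lower bound on the surface density, Eq. (10), which includes reflection and does not depend on the temperature of the thermosphere.

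Section II derives these results. Section III considers mCPs that stop underground, Section IV discusses detection, and Section V concludes. The appendices treat scattering and stopping.

## II. Top-Down Accumulation

We use the setting of Ref. [3], in which macroscopic electromagnetic fields are screened by the dark photon mass. We neglect self-interactions and annihilation, and consider positive mCPs, which do not bind to nuclei. Long-range fields are restored in Section II C.

Averaged over the globe, particles of speed $v$ arrive with flux $j=n_{\rm vir}v/4$, where $n_{\rm vir}=f_Q\rho_{\rm DM}/m_Q$. We want the enhancement $\eta=n_Q(0)/n_{\rm vir}$ at the ground.

### A. Capture and evaporation

Let $n_a(z)$ be the density of atoms in air, and $N(z)$ their column density above altitude $z$. Hydrostatic balance gives $d\ln N=-dz/H$, with $H=T/(m_{\rm air}g)$ and mean molecular mass $m_{\rm air}=27$ GeV. At the ground,

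$$T_0=288\ {\rm K},\qquad H_0=8.43\ {\rm km},\qquad N_0=4.28\times10^{25}\ {\rm cm}^{-2}.$$

A thermalized mCP with diffusion coefficient $D$ adopts the velocity of the surrounding air in a time $m_QD/T$. For our parameters this is about $10^{-9}$ s at the ground and $10^{-4}$ s at 80 km. Air motions therefore advect the ratio $n_Q/n_a$, as they do for any trace gas.

We describe their mean effect by the standard eddy diffusivity $K(z)$, which is inferred from atmospheric tracers. This closure is our main physical assumption. The upward flux is then [11]

$$\Phi=-D\left[n_Q'+n_Q\left(\frac{m_Qg}{T}+(1+\alpha_T)\frac{T'}{T}\right)\right]-Kn_a\left(\frac{n_Q}{n_a}\right)', \tag{1}$$

where $\alpha_T$ is the thermal diffusion factor. The first term contains the diffusion and settling of earlier work. The second is the one we add.

Define

$$y=n_Q\frac{n_a(0)}{n_a},\qquad \beta=1-\frac{m_Q}{m_{\rm air}}-\alpha_T\frac{HT'}{T},$$

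$$u=\frac{\beta D\,n_a}{H\,n_a(0)},\qquad \theta(z)=\int_0^z\frac{\beta D}{D+K}\,\frac{dz'}{H}. \tag{2}$$

Using $n_a'/n_a=-1/H-T'/T$, Eq. (1) becomes

$$\Phi=u\left(y-\frac{dy}{d\theta}\right). \tag{3}$$

In the steady state $\Phi'=S(z)$, where $S$ is the rate of thermalization per unit volume. There are two boundary conditions.

At the last scattering surface $z_L$, particles evaporate with some velocity $v_J$, given for instance by the Jeans formula. Thus $\Phi(z_L)=u_L\,y(z_L)$, with $u_L=v_Jn_a(z_L)/n_a(0)$.

At the ground we write $\Phi(0)=-v_\oplus n_Q(0)$. Filling the entire Earth over its age corresponds to $v_\oplus\sim R_\oplus/3t_\oplus\sim2\times10^{-9}$ cm/s. This holds for $m_Q\lesssim2$ GeV, where the mean and surface densities are comparable [2].

Equation (3) can be written as $d(ye^{-\theta})/d\theta=-\Phi e^{-\theta}/u$. We integrate from the ground to $z_L$, insert $\Phi(z)=\int_0^zS\,dz'-v_\oplus n_Q(0)$, and exchange the order of integration. The result is

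$$n_Q(0)=\frac{\int dz\,S(z)R(z)}{1+v_\oplus R(0)},\qquad R(z)=\int_{\theta(z)}^{\theta_L}\frac{e^{-\theta}\,d\theta}{u}+\frac{e^{-\theta_L}}{u_L}. \tag{4}$$

This solves Eq. (1) exactly for arbitrary $K(z)$ and $T(z)$.

Since $D\propto1/n_a$, the velocity $u$ hardly depends on altitude. Appendix A shows that it varies by at most about 15% below 100 km. From here on we set $\beta=1-m_Q/m_{\rm air}$ and $u=\beta D_0/H_0$, where $D_0=D(0)$. Then

$$R=\frac{w(N)}{u}+R_J,\qquad w=e^{-\theta},\qquad R_J=e^{-\theta_L}\left(\frac1{u_L}-\frac1u\right). \tag{5}$$

The first term describes slow diffusion, and the second slow evaporation. We have $R_J\ge0$, because $v_J$ is at most $1/4$ of the mean thermal speed, while $D/H$ is about $0.3$ of that speed where the mean free path equals $H$.

In still air $\theta=\beta\ln(N_0/N)$. Writing $D/(D+K)=1-K/(D+K)$ in Eq. (2), we obtain

$$w=\Gamma(N)\left(\frac{N}{N_0}\right)^{\beta},\qquad R_J=\Gamma_L\,R_J^{\rm still},$$

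$$\Gamma(N)=\exp\left[\beta\int_N^{N_0}\frac{K}{D+K}\,\frac{dN'}{N'}\right], \tag{6}$$

where $\Gamma_L$ is the value of $\Gamma$ at $z_L$. Three consequences follow.

First, $\Gamma\ge1$, so mixing raises both terms. For $K=0$ and $\beta=1$, the first term is $R=H/D(z)=\int_z^\infty dz'/D$, which is the light-mass result of Ref. [4]. Mixing multiplies it by roughly the pressure ratio across the layer, below the stopping point, in which $K>D$.

Second, $w\le1$. The diffusive contribution to $n_Q(0)$ cannot exceed $j/u$, however strong the mixing. This is Hunten's limit [10].

Third, evaporation is slowed by the factor $\Gamma_L$, whatever the value of $v_J$.

### B. Density near the surface

Tracer studies give $K\sim10^5\,{\rm cm^2/s}$ in the troposphere and a minimum of a few times $10^3\,{\rm cm^2/s}$ in the lower stratosphere. Above this, $K$ rises to about $10^6\,{\rm cm^2/s}$ near 90 km [12–14]. We use

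$$K=K_0\sqrt{N_0/N}\quad{\rm for}\quad N>4\times10^{-6}N_0\quad(z<86\ {\rm km}), \tag{7}$$

and discard all mixing higher up.

Our reference value is $K_0=2000\,{\rm cm^2/s}$. It gives $K=6\times10^3$, $7\times10^4$ and $10^6\,{\rm cm^2/s}$ at 16, 50 and 86 km, and greatly understates the troposphere. As a check, apply Eq. (1) to isotopic molecules with $D_0=0.2\,{\rm cm^2/s}$. The predicted gravitational separation between 15 and 33 km is $6\times10^{-5}$ per atomic mass unit, the order of magnitude found in balloon samples [15]. We also give results for a pessimistic value, $K_0=600\,{\rm cm^2/s}$.

We take $D=D_0N_0/N$. This overestimates $D$, and so underestimates $w$, because the air aloft is colder than at the ground. With $\delta=D_0/K_0$, Eq. (6) gives

$$w=\left[\frac{1+\delta}{1+\delta\sqrt{N_0/N}}\right]^{2\beta},\qquad \Gamma_L=\left[\frac{1+\delta}{\delta+0.002}\right]^{2\beta}. \tag{8}$$

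Mixing is therefore important for $D_0\ll K_0$. In terms of the thermal transfer cross section, this means $\sigma_T\gg7\times10^{-19}({\rm GeV}/\mu)^{1/2}\,{\rm cm}^2$, where $\mu$ is the mCP–atom reduced mass.

It remains to determine $S$. A light mCP changes direction many times before stopping, and may be reflected back into space. Let $\xi=m_Q/m_A$, where $m_A=13.6$ GeV is the mean atomic mass. Let $\lambda_0$ be the transport mean free path at the incoming speed, expressed as a column density, and define

$$\Lambda_0=\frac{\lambda_0}{1+4\xi},\qquad s=\min\left(1,\sqrt{8\xi}\right),\qquad N_s=\frac{\Lambda_0}{s}. \tag{9}$$

For small-angle Coulomb scattering, Appendix B proves that

$$\int dz\,S\,w\ \ge\ 0.42\,s\,j\,w(N_s)$$

for every profile $K(z)$.

We may drop $R_J$ from Eq. (4), since $n_Q(0)$ increases with it. Indeed, $n_Q(0)$ tends to $\int S\,dz/v_\oplus$ as $R_J\to\infty$, and this exceeds its value at $R_J=0$. The remaining denominator, $1+v_\oplus/u$, differs from one by less than $10^{-3}$. Our main result follows:

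$$\boxed{\ \eta\ \ge\ 0.42\,s\;\frac{vH_0}{4\beta D_0}\left[\frac{1+\delta}{1+\delta\sqrt{N_0/N_s}}\right]^{2\beta}.\ } \tag{10}$$

It applies when the particles stop in the atmosphere and $N_s$ lies in the range of Eq. (7).

For comparison, Appendix B also bounds the diffusive term in still air from above:

$$\eta^{\rm still}_{\rm diff}\ \le\ \frac{vH_0}{4\beta D_0}\left(\frac{5\Lambda_0}{3N_0}\right)^{\beta}. \tag{11}$$

Table I evaluates these expressions for $v=10^{-3}c$, using the atomic model of Refs. [3, 4]. For example, $m_Q=1$ GeV and $\epsilon=10^{-3}$ give $\beta=0.963$, $s=0.77$, $\delta=0.0112$, $w(N_s)=0.42$ and $v/4u=2.9\times10^{11}$.

**Table I.** Enhancement at the ground, and suppression $\Gamma_L$ of evaporation. Both density columns omit the positive term $R_J$. The main entries use $K_0=2000\,{\rm cm^2/s}$, and those in parentheses use $600\,{\rm cm^2/s}$.

| $m_Q$ [GeV] | $\epsilon$ | $D_0$ [cm²/s] | $N_s/N_0$ | Still air, at most | Mixed air, at least | $\Gamma_L$ |
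|---|---|---|---|---|---|---|
| 0.5 | $10^{-3}$ | 31 | $1.7\times10^{-4}$ | $3.8\times10^{7}$ | $1.0\times10^{10}$ ($2.2\times10^{9}$) | 2900 (340) |
| 0.5 | $3\times10^{-3}$ | 17 | $1.9\times10^{-5}$ | $8.1\times10^{6}$ | $1.1\times10^{10}$ ($1.8\times10^{9}$) | 7900 (1000) |
| 1 | $10^{-3}$ | 22 | $3.7\times10^{-4}$ | $1.9\times10^{8}$ | $4.0\times10^{10}$ ($1.3\times10^{10}$) | 4300 (550) |
| 1 | $3\times10^{-3}$ | 12 | $4.1\times10^{-5}$ | $4.1\times10^{7}$ | $4.9\times10^{10}$ ($1.2\times10^{10}$) | 11000 (1600) |
| 2 | $10^{-3}$ | 16 | $8.3\times10^{-4}$ | $9.3\times10^{8}$ | $1.1\times10^{11}$ ($5.3\times10^{10}$) | 5000 (720) |
| 2 | $3\times10^{-3}$ | 8.8 | $9.2\times10^{-5}$ | $2.3\times10^{8}$ | $1.6\times10^{11}$ ($5.9\times10^{10}$) | 12000 (2000) |

The *lower* bound with mixing exceeds the *upper* bound without it by factors of 120–1300. With pessimistic mixing the factors are 55–290. The omitted evaporation term gains the still larger factor $\Gamma_L$. The total density therefore gains at least the smaller of the two factors, until it saturates at its no-evaporation value when $v_\oplus R(0)\sim1$.

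The Jeans velocity varies mainly as $\exp(-m_Qv_{\rm es}^2/2T_L)$, where $v_{\rm es}$ is the escape velocity and $T_L$ is the temperature at $z_L$. Mixing thus lowers the mass at which evaporation ceases to matter by

$$\Delta m_Q\simeq\frac{2T_L}{v_{\rm es}^2}\ln\Gamma_L\approx1\ {\rm GeV}\times\frac{T_L}{1000\ {\rm K}}. \tag{12}$$

The right side of Eq. (10) increases with $v$. For a distribution of speeds, the tabulated lower bounds therefore hold after multiplication by the fraction of particles faster than $10^{-3}c$. The still-air term grows more steeply, roughly as $v^5$, so we estimate that a halo average reduces the ratio of the two density columns by a factor of a few. It does not affect $\Gamma_L$.

The diffusive residence time is $H_0/u\sim10^3$ yr. This is long enough to justify averaging over weather and geography, and short enough to justify a steady state.

### C. Long-range fields

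The bound extends to two cases with unscreened fields. In both, $j$ means the flux that actually reaches the atmosphere after any magnetic deflection.

A positive mCP coupled directly to the photon feels a downward force from the fair-weather electric field. This lowers $\beta$, and hence $\theta$, at every altitude. Since

$$R=\int_z^{z_L}\frac{n_a(0)\,e^{-\theta}}{n_a(D+K)}\,dz'+\frac{e^{-\theta_L}}{u_L},$$

the density can only increase, and Eq. (10) remains valid. The electrically trapped density [4, 7] may lie far above it.

With an ultralight dark photon, consider instead a quasi-neutral population of two opposite charges, with equal masses and sources and no net current. The combined visible and dark force $\pm F$ adds $\pm D_\pm n_QF/T$ to their fluxes. The total fluxes of the two species are equal, as are their eddy fluxes, so their molecular fluxes are equal too.

Dividing the molecular fluxes by $D_\pm$ and adding them eliminates $F$. This recovers Eq. (1), with the ambipolar coefficient

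$$D=\frac{2D_+D_-}{D_++D_-}<2D_+. \tag{13}$$

Equation (10) then holds with $D_0\to2D_0$, whatever the cross section of the negative species. If that species binds to air molecules, $D_-$ and the mean $\beta$ both decrease, which only raises the bound.

## III. Bottom-Up Accumulation

Particles that stop underground, including many of those made by cosmic rays, can reach the atmosphere from below. For such a source $\theta=0$. An upward flux $\Phi_0$ then gives

$$n_Q(0)=\Phi_0\left(\frac{H_0}{\beta D_0}+\Gamma_LR_J^{\rm still}\right). \tag{14}$$

The first term does not depend on $K$. Mixing therefore leaves the surface density of a light, freely evaporating population from below unchanged. Where evaporation is the bottleneck, the gain is again $\Gamma_L$.

## IV. Consequences for Detection

Equation (10) applies directly to surface laboratories. It also applies, up to factors of order one, at a depth $h\sim1$ km. The diffusion time there is $h^2/D_{\rm rock}\sim3\times10^4$ yr for $D_{\rm rock}\sim10^{-2}\,{\rm cm^2/s}$, and the gravitational scale height $T/m_Qg$ exceeds 100 km.

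The signals in ion traps [8] and Cavendish experiments [9] are linear in the ambient density. A limit $n_Q<n_{\rm lim}$ implies $f_Q<m_Qn_{\rm lim}/(\eta\rho_{\rm DM})$. Taking $m_Q=1$ GeV, $\epsilon=10^{-3}$ and $\rho_{\rm DM}=0.3\,{\rm GeV/cm^3}$, we find

$$f_Q\lesssim8\times10^{-11}\ \frac{n_{\rm lim}}{1\ {\rm cm}^{-3}}. \tag{15}$$

The still-air diffusive term gives at best $2\times10^{-8}$ in place of $8\times10^{-11}$.

For comparison, unitarity allows thermal relic fractions down to $f_Q\sim10^{-10}(m_Q/{\rm GeV})^2$ [7]. A sensitivity of $1\,{\rm cm}^{-3}$ at this mass and charge would thus reach approximately that floor. We have not recomputed $n_{\rm lim}$ for individual experiments, so Eq. (15) converts a density limit and is not itself a new exclusion.

## V. Conclusion

We have included atmospheric mixing in the accumulation of mCPs. For the masses and charges in Table I, it raises the diffusive contribution to the surface density by two to three orders of magnitude over the still-air treatment. It also suppresses evaporation by three to four orders of magnitude. The formulas of Section II A apply to any relic that thermalizes in the air.

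The bounds hold within the standard eddy-diffusion and small-angle scattering descriptions. Their numerical values inherit the uncertainties in $K_0$ and in the atomic cross section. The gain scales at most as $(K_0/D_0)^2$, and it is small when $D_0\gtrsim K_0$. Mixing does not raise the density of heavy mCPs, which are already fully retained.

A global circulation model with an mCP tracer, together with molecular scattering cross sections, would sharpen these bounds into precise predictions.

## Appendix A: mCP–atom scattering

Following Refs. [3, 4], we treat the atoms as independent targets with potential $Z\alpha\epsilon\,e^{-r/a}/r$. We take $Z=7$ and $a=0.885\,a_0Z^{-1/3}=0.245$ Å. Elastic scattering dominates the energy loss [4, 16].

**Fast particles.** For $Z\alpha\epsilon\ll v$ and $\mu va\gg1$, the Born transfer cross section is [3]

$$\sigma_T=\frac{2\pi Z^2\alpha^2\epsilon^2L}{\mu^2v^4},\qquad L=\ln(4\mu^2v^2a^2)-1. \tag{A1}$$

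Small laboratory angles are $\mu/m_Q$ times the center-of-mass angles. The direction therefore relaxes with cross section $\sigma_1=(\mu/m_Q)^2\sigma_T$. At $v=10^{-3}c$,

$$\lambda_0=\frac1{\sigma_1}=\frac{1.57\times10^{17}\ {\rm cm}^{-2}}{\epsilon^2L}\left(\frac{m_Q}{\rm GeV}\right)^2, \tag{A2}$$

with $L=8.6$, $9.9$ and $11.1$ for $m_Q=0.5$, $1$ and $2$ GeV.

**Thermal particles.** We use the semiclassical fit of Ref. [17] for a repulsive Yukawa potential,

$$\sigma_T=2.9\,\pi a^2\ln(b+0.47),\qquad b=\frac{Z\alpha\epsilon}{2aE}, \tag{A3}$$

where $E$ is the collision energy. It is valid for $1<b<50$ and $a\sqrt{2\mu E}\gtrsim1$.

The first Chapman–Enskog approximation [18] gives

$$D=\frac{3}{16\,n_a\bar\sigma_T}\sqrt{\frac{2\pi T}{\mu}},$$

where $\bar\sigma_T$ is averaged with weight $E^2e^{-E/T}$. We evaluate $\sigma_T$ at the mean of this weight, $E=3T$. At the ground $b=2760\,\epsilon$, and the semiclassical condition holds for $m_Q\gtrsim0.5$ GeV. With $n_a(0)=5.07\times10^{19}\,{\rm cm}^{-3}$,

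$$D_0\simeq\frac{25.3\ {\rm cm^2/s}}{\ln(2760\,\epsilon+0.47)}\sqrt{\frac{\rm GeV}{\mu}}. \tag{A4}$$

A factor of two error in $D_0$ would change the gain from mixing by at most a factor of four.

**Temperature dependence.** Locally $\sigma_T\propto E^{-p}$, with $p=0.73$ and $0.44$ for the two charges in Table I. Hence $n_aD\propto T^{p+1/2}$ and $u\propto\beta\,T^{p-1/2}$. For a light particle, $\alpha_T\simeq p-1/2$.

Below 100 km, $187\ {\rm K}\le T\le288$ K and $|HT'/T|\lesssim0.2$ [14]. The velocity $u$ is therefore constant to about 15%. Also,

$$D=D_0\,\frac{N_0}{N}\left(\frac{T}{T_0}\right)^{p+3/2}\le D_0\,\frac{N_0}{N},$$

as used in Section II B.

## Appendix B: Reflection and stopping depth

We work to leading order in the Coulomb logarithm $L\approx10$. At this order the energy loss is continuous, the direction diffuses, and $L$ is constant.

Let $\ell$ be the column density traversed along the path, and set $d\tau=\sigma_1d\ell$. The energy loss is $dE/d\ell=-\mu^2v^2\sigma_T/m_A$, so $d\ln v/d\tau=-\xi$. Let $\chi$ be the cosine of the angle to the downward vertical. Since $\sigma_1\propto v^{-4}$,

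$$dN=\chi\,\lambda_0e^{-4\xi\tau}d\tau,\qquad d\chi=-\chi\,d\tau+\sqrt{1-\chi^2}\,dW, \tag{B1}$$

where $W$ is a standard Brownian motion. The particle starts at $N=0$, with $\chi_0$ distributed as $2\chi_0\,d\chi_0$. It is reflected if it returns to $N=0$, and otherwise stops at a depth $N_f$. The last stage of thermalization, where $\sigma_1$ no longer scales as $v^{-4}$, covers a negligible column compared with $N_s$.

**A conserved mean.** Put $\Lambda=\Lambda_0e^{-4\xi\tau}$ and $Y=N+\Lambda\chi$. This is the expected stopping depth in an unbounded medium, as in Lewis's theory of multiple scattering [19]. Because $\lambda_0=(1+4\xi)\Lambda_0$, the drift terms cancel:

$$dY=\Lambda\sqrt{1-\chi^2}\,dW. \tag{B2}$$

Thus $Y$ is a continuous martingale. Its total quadratic variation satisfies

$$A\le\int_0^\infty\Lambda^2d\tau=\frac{\Lambda_0^2}{8\xi}\le N_s^2.$$

At a reflection $N=0$ and $\chi\le0$, so $-\Lambda_0\le Y\le0$. If $Y$ stays positive, the particle is captured and $N_f=Y(\infty)$.

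**Lower bound.** For any $K\ge0$, Eq. (2) gives

$$0\le\frac{d\ln w}{d\ln N}=\frac{\beta D}{D+K}\le1.$$

Hence $w$ increases with $N$, while $w/N$ does not. It follows that

$$w(N)\ge w(N_s)\,\psi(N),\qquad \psi(N)=\min(1,N/N_s). \tag{B3}$$

By the Dambis–Dubins–Schwarz theorem [20], $Y$ is a Brownian motion started at $\Lambda_0\chi_0$ and run for the time $A$. Let $B$ be this Brownian motion, stopped at zero. The function $\psi$ is bounded and concave, with $\psi(0)=0$, so $\psi(B)$ is a supermartingale. Optional stopping, with $A\le N_s^2$, gives

$$\mathbb E[\psi(N_f);\ {\rm captured}]\ \ge\ \mathbb E\,\psi(B_A)\ \ge\ \mathbb E\,\psi(B_{N_s^2})\equiv U(s\chi_0). \tag{B4}$$

By the method of images, $U(x)$ is the mean of $x+G$ clipped to $[-1,1]$, where $G$ is a standard normal variable with density $\varphi$. Therefore $U'(x)={\rm Prob}(|x+G|<1)$, which gives $U(0)=U''(0)=0$ and $U'(0)>0.682$. Moreover,

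$$U'''(x)=-(1+x)\varphi(1+x)-(1-x)\varphi(1-x)\ge-2\varphi(1)>-0.484.$$

Taylor's theorem yields $U(x)\ge0.682\,x-0.081\,x^3$ for $x\ge0$. We average over $\chi_0$, using $\langle\chi_0\rangle=2/3$, $\langle\chi_0^3\rangle=2/5$ and $s\le1$:

$$\langle U\rangle\ge0.454\,s-0.033\,s^3\ge0.42\,s. \tag{B5}$$

Together with Eq. (B3), this proves $\int dz\,Sw\ge0.42\,s\,j\,w(N_s)$.

**Upper bound in still air.** Stop $Y$ at reflection. Its mean remains $2\Lambda_0/3$, and reflected particles have $Y\ge-\Lambda_0$. Hence

$$\mathbb E[N_f;\ {\rm captured}]\le\tfrac53\Lambda_0.$$

Assign $N_f=0$ to reflected particles. Since $\beta\le1$, Jensen's inequality gives $\mathbb E\,(N_f/N_0)^\beta\le(5\Lambda_0/3N_0)^\beta$, which is Eq. (11).
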